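# A short proof of the non-divergence of horospheres of a geometrically finite manifold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schapira's non-divergence theorem for horospherical averages on geometrically finite manifolds of variable negative curvature. It uses the triangle inequality on the boundary and one measure estimate, at parabolic points. No Shadow Lemma is needed; the global Shadow Lemma follows as a by-product.

## 1. Introduction

Let $M=\Gamma\backslash X$ be a complete manifold of curvature at most $-1$, with universal cover $X$. The strong unstable manifolds of its geodesic flow are the horospheres of $T^1M$. When $M$ has cusps, a horosphere may enter them arbitrarily deeply, and one wants to know how much of it stays in a compact set.

For unipotent flows in finite volume, Margulis [Ma] showed that no orbit goes to infinity, and Dani [Da] bounded the proportion of time spent far out. Schapira [Sc] obtained the corresponding result for geometrically finite manifolds. Time averages are then replaced by the averages $M_{r,u}$ over horospherical balls $B^+(u,r)$, for the measure induced by the Patterson density. Her hypothesis is that every maximal parabolic subgroup $\Pi$, of critical exponent $\delta_\Pi$, satisfies
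$$
D^{-1}e^{\delta_\Pi T}\le \#\{p\in\Pi:\ T\le d(o,po)<T+1\}\le D\,e^{\delta_\Pi T}\tag{$*$}
$$
for some $D\ge1$. Here $o\in X$ is a base point; we need $(*)$ only for large $T$.

The aim of this note is to simplify the proof of her theorem. Let $\Lambda$ be the limit set. Let $\mathcal E\subset T^1M$ be the set of vectors whose backward endpoint is in $\Lambda$, and $\Omega$ the set of vectors with both endpoints in $\Lambda$.

**Theorem 4.1.** *Let $M$ be geometrically finite and satisfy $(*)$. For every compact set $C\subset T^1M$ and every $\varepsilon>0$, there is a compact set $K\subset\Omega$ such that*
$$M_{r,u}(K)\ge1-\varepsilon$$
*for all $u\in C\cap\mathcal E$ and all $r$ for which the average is defined.*

This is Théorème 4.2 of [Sc], where the backward endpoint of $u$ is taken to be radial. We prove it with an exponential bound on the mass deep in the cusps.

The proof in [Sc] first establishes the global Shadow Lemma, which gives the measure of every shadow centred in $\Lambda$. It extends results of Sullivan [S2] and Stratmann–Velani [SV], following an argument of Peigné. This takes a series of lemmas on thin triangles and projections, a separate treatment of the compact part, and three cases inside a cusp. The Shadow Lemma is then used to show that the horospherical measures are doubling. Later work keeps this order. Bray–Tiozzo [BT], Khalil [Kh] and Kim–Oh [KO] deduce doubling from a global Shadow Lemma, and Tamam–Warren [TW], who prove quantitative non-divergence in constant curvature, take it as an input.

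We estimate only the balls centred at parabolic points. Let $(\nu_x)$ be the Patterson density, $\delta$ its dimension, and $B_x(\xi,s)$ a ball for the visual distance seen from $x$. Suppose that $x$ lies on a geodesic with endpoints in $\Lambda$, in or near the horoball at a parabolic point $\xi$ with stabiliser $\Pi$. Proposition 3.2 gives
$$
\nu_x(B_x(\xi,s))\asymp s^{2(\delta-\delta_\Pi)}\,\nu_x(\partial X),\qquad 0<s\le1 .
$$
Three observations make this sufficient.

* A definite proportion of $\nu_x$ lies close to $\xi$, and a definite proportion lies farther away. A small ball misses one of these two parts, *wherever its centre is*. A large horospherical ball contains the complement of a small visual ball, so doubling follows.
* After a bounded enlargement, the horoballs cover all the geodesics in question. The compact part therefore needs no argument of its own.
* Visual distances, horospherical distances and heights in the cusps are related by exact identities. One use of the triangle inequality (Lemma 2.1) replaces the lemmas on thin triangles.

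The other ideas are borrowed. The final summation over disjoint horoballs, and the role of doubling in it, are Schapira's. Tiling the limit set by a parabolic group goes back to [S2, SV]; Proposition 3.2 is our counterpart of Proposition 3.6 of [Sc]. Counting in the horospherical distance of the cusp is done by Das–Simmons–Urbański [DSU, Ch. 17]. That non-concentration makes shadows heavy is the mechanism of Sullivan's original lemma [S1], and comparisons with the total mass of $\nu_x$ appear in [S2] and in Roblin's shadow principle [R2].

Section 2 contains the geometry, and Section 3 the measure estimate and its consequences. In Section 4 we prove the theorem, and then recover the Shadow Lemma.

## 2. Geometrically finite manifolds

### 2.1. Generalities

The group $\Gamma$ is non-elementary and torsion-free. We write $\pi(v)$ for the base point of a unit vector $v$, and $v^\pm\in\partial X$ for its endpoints. The Busemann cocycle is
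$$\beta_a(x,y)=\lim_{z\to a}\big(d(x,z)-d(y,z)\big).$$
The *height* relative to a horosphere $H$ centred at $a$ is $h_H(x)=\beta_a(y,x)$, for any $y\in H$. It is $1$-Lipschitz, vanishes on $H$, and grows at unit speed along geodesics going to $a$.

Geometric finiteness means that every limit point is radial or bounded parabolic. Let $P$ be the set of parabolic points. If $P$ is empty, then $\Omega$ is compact and the theorem holds with $K=\Omega$. So we assume $P\ne\emptyset$. For $\xi\in P$, let $\Pi_\xi$ be its stabiliser and $\delta_\xi$ the critical exponent of $\Pi_\xi$. We use the standard description of the cusps ([Bow], [R1, Prop. 1.10]):

* The set $P$ is a finite union of $\Gamma$-orbits. The group $\Pi_\xi$ preserves each horosphere centred at $\xi$, and acts cocompactly on $\Lambda\setminus\{\xi\}$.
* There is an equivariant family of horospheres $S_\xi$ centred at the points $\xi\in P$, with heights $h_\xi$, whose horoballs $\{h_\xi\ge0\}$ are pairwise disjoint. For each $N\ge0$, the set
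$$K_N=\Gamma\backslash\{v\in T^1X:\ v^\pm\in\Lambda,\ \ h_\xi(\pi (v))\le N\text{ for all }\xi\in P\}\subset\Omega$$
is compact.

The function $\sup_\xi h_\xi$ is finite, $1$-Lipschitz and $\Gamma$-invariant. Given a compact set $C\subset T^1M$, we can therefore shrink the horoballs so that they contain no base point of a lift of a vector of $C$.

Let $Y\subset X$ be the union of the geodesics with both endpoints in $\Lambda$. Since $K_0$ is compact, $\sup_\xi h_\xi$ is bounded below on $Y$. Fix any $\Delta\ge0$ large enough that
$$
\text{every }x\in Y\text{ satisfies }h_\xi(x)\ge-\Delta\text{ for some }\xi\in P.\tag{1}
$$

We write $f\lesssim g$ if $f\le cg$ for a constant $c$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Unless stated otherwise, constants depend only on $M$, $o$, the horoballs, $\Delta$, and the density fixed in §3.1.

### 2.2. Distances on the boundary

For $x\in X$ and distinct $\eta,\zeta\in\partial X$, put
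$$d_x(\eta,\zeta)=\exp\big(-\tfrac12\beta_\eta(x,y)-\tfrac12\beta_\zeta(x,y)\big),\qquad y\in(\eta\zeta).$$
By Bourdon [Bou], $d_x$ is a distance inducing the topology of $\partial X$. It is at most $1$, with equality when $x\in(\eta\zeta)$.

Let $H$ be a horosphere centred at $a$. For $\eta\neq a$, let $y_\eta$ be the point where the geodesic $(a\eta)$ crosses $H$. The Hamenstädt distance [Ha, HP] on $\partial X\setminus\{a\}$ is
$$d_H(\eta,\zeta)=\exp\big(\tfrac12\beta_\eta(x,y_\eta)+\tfrac12\beta_\zeta(x,y_\zeta)\big)\,d_x(\eta,\zeta).$$
It is independent of $x$ and equivariant under isometries. We denote closed balls for these distances by $B_x$ and $B_H$.

Taking $y=y_\eta$ in the definition of $d_x(a,\eta)$ gives, for every $x\in X$,
$$
e^{\beta_\eta(x,y_\eta)}=\frac{e^{h_H(x)}}{d_x(a,\eta)^2},
\qquad\text{and hence}\qquad
d_H(\eta,\zeta)=\frac{e^{h_H(x)}\,d_x(\eta,\zeta)}{d_x(a,\eta)\,d_x(a,\zeta)}.\tag{2}
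$$

**Lemma 2.1.** *Let $x\in X$ and $b,\eta\in\partial X\setminus\{a\}$. Put $\theta=d_x(a,b)$ and $\sigma=e^{-h_H(x)}d_H(b,\eta)$. Then*
$$\max(1,\theta\sigma)\le\frac1{d_x(a,\eta)}\le\frac1\theta+\sigma .$$

*Proof.* By (2), $\theta\sigma=d_x(b,\eta)/d_x(a,\eta)$. The first inequality follows from $d_x\le1$. For the second, divide $\theta\le d_x(a,\eta)+d_x(b,\eta)$ by $\theta\,d_x(a,\eta)$. ∎

### 2.3. Action of a parabolic group on the boundary

**Lemma 2.2.** *Fix $\xi\in P$ and $b\in\partial X\setminus\{\xi\}$, and put $S=S_\xi$. Then $\delta_\xi>0$. Under $(*)$, with constants depending on $\xi$ and $b$,*
$$n(R):=\#\{p\in\Pi_\xi:\ d_S(b,pb)\le R\}\asymp R^{2\delta_\xi}\qquad(R\ge1).$$

*Proof.* The orbit $\Pi_\xi o$ lies on a horosphere centred at $\xi$, so it does not accumulate at $b$. Hence the Gromov product $\frac12\big(d(z,o)-\beta_b(z,o)\big)$ of $z$ and $b$ is bounded for $z\in\Pi_\xi o$. Since $\beta_\xi(p^{-1}o,o)=0$, we get
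$$d_o(\xi,pb)=d_{p^{-1}o}(\xi,b)=e^{-\beta_b(p^{-1}o,o)/2}\,d_o(\xi,b)\asymp e^{-d(o,po)/2}.$$
Lemma 2.1, with $H=S$ and $x=o$, turns this into
$$1+d_S(b,pb)\asymp e^{d(o,po)/2}.$$
As $d_S(b,p^kb)\le k\,d_S(b,pb)$, a fixed $p\neq1$ satisfies $d(o,p^ko)\le2\log k+O(1)$. Thus $\delta_\xi\ge1/2$. Summing $(*)$ now gives $\#\{p\in\Pi_\xi: d(o,po)\le T\}\asymp e^{\delta_\xi T}$ for $T\ge0$, and the lemma follows. ∎

## 3. Conformal measures

### 3.1. Conformal densities

An invariant conformal density of dimension $\delta>0$ is a family $(\nu_x)_{x\in X}$ of finite measures on $\partial X$ such that
$$\gamma_*\nu_x=\nu_{\gamma x}\quad(\gamma\in\Gamma),\qquad d\nu_x(\eta)=e^{-\delta\beta_\eta(x,y)}\,d\nu_y(\eta).$$
From now on we assume $(*)$ and fix such a density, *with support $\Lambda$ and without atoms*. We write $\|\nu_x\|=\nu_x(\partial X)$.

The density used in [Sc] to define the averages is of this kind. Indeed, under $(*)$ each parabolic Poincaré series diverges at its critical exponent. By Dal'bo–Otal–Peigné [DOP], so does the series of $\Gamma$. The Patterson density, of dimension $\delta_\Gamma$ and support $\Lambda$, is then unique up to scaling and has no atoms (see [R1, Ch. 1]).

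A horosphere $H$ centred at $a$ defines a measure on $\partial X\setminus\{a\}$:
$$
d\mu_H(\eta)=e^{\delta\beta_\eta(x,y_\eta)}\,d\nu_x(\eta)=\frac{e^{\delta h_H(x)}}{d_x(a,\eta)^{2\delta}}\,d\nu_x(\eta).\tag{3}
$$
The second equality is (2). The measure is independent of $x$, equivariant under $\Gamma$, and finite on balls by Lemma 2.1.

We shall choose $x$ to suit the scale. Given $b\ne a$ and $\rho>0$, there is a unique $x\in(ab)$ with $e^{h_H(x)}=\rho$. For this point $d_x(a,b)=1$, so (2), (3) and Lemma 2.1 give
$$
d_H(b,\eta)=\rho\,\frac{d_x(b,\eta)}{d_x(a,\eta)},\qquad
\rho^\delta\le\frac{d\mu_H}{d\nu_x}(\eta)\le\rho^\delta\Big(1+\frac{d_H(b,\eta)}{\rho}\Big)^{2\delta}.\tag{4}
$$

### 3.2. The estimate at parabolic points

Since $P/\Gamma$ is finite, it suffices to prove the two statements of this paragraph for a fixed $\xi\in P$. We write $S=S_\xi$.

**Lemma 3.1.** *There is $R_0>0$ such that $\mu_S(B_S(b,R))\asymp R^{2\delta_\xi}$ for all $b\in\Lambda\setminus\{\xi\}$ and $R\ge R_0$.*

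*Proof.* The group $\Pi_\xi$ preserves $d_S$ and $\mu_S$. By cocompactness, the translates of some ball $F=B_S(b_0,\ell)$, with $b_0\in\Lambda\setminus\{\xi\}$ and $\ell\ge1$, cover $\Lambda\setminus\{\xi\}$. We have $0<\mu_S(F)<\infty$. Let $n$ be the counting function of Lemma 2.2 for $b_0$. No point lies in more than $n(2\ell)$ translates of $F$, so
$$\frac{n(R-\ell)}{n(2\ell)}\le\frac{\mu_S(B_S(b_0,R))}{\mu_S(F)}\le n(R+\ell).$$
This proves the estimate on the orbit of $b_0$. Every $b\in\Lambda\setminus\{\xi\}$ is within distance $\ell$ of that orbit. ∎

**Proposition 3.2.** *We have $\delta>\delta_\xi$. For all $x\in Y$ with $h_\xi(x)\ge-\Delta$ and all $0<s\le1$,*
$$\nu_x(B_x(\xi,s))\asymp s^{2(\delta-\delta_\xi)}\,\|\nu_x\|,\qquad\text{and}\qquad\|\nu_x\|\asymp e^{(2\delta_\xi-\delta)h_\xi(x)}.$$

*Proof.* Put $h=h_\xi(x)$, $m=e^{(2\delta_\xi-\delta)h}$, and $f(\eta)=1/d_x(\xi,\eta)\ge1$. By (3), and because $\xi$ is not an atom,
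$$d\nu_x=e^{-\delta h}f^{-2\delta}\,d\mu_S .$$

The point $x$ lies on a geodesic whose endpoints are in $\Lambda$ and at $d_x$-distance $1$. One of them, $b$, satisfies $d_x(\xi,b)\ge1/2$. By Lemma 2.1,
$$B_S\big(b,e^h(R-3)\big)\subset\{f<R\}\subset B_S\big(b,2e^hR\big).$$
Lemma 3.1 therefore gives $\mu_S\{f<R\}\asymp(e^hR)^{2\delta_\xi}$ for $R\ge R_1:=6+e^\Delta R_0$. Since $\delta_\xi>0$, the same estimate holds for $\mu_S\{R\le f<\lambda R\}$ if $\lambda>1$ is a large enough constant. Hence
$$\nu_x\{f<R_1\}\lesssim m,\qquad \nu_x\{R\le f<\lambda R\}\asymp m\,R^{-2(\delta-\delta_\xi)}\quad(R\ge R_1).$$
Sum the second estimate over $R,\lambda R,\lambda^2R,\dots$ As $\nu_x$ is finite, we must have $\delta>\delta_\xi$, and then
$$\nu_x(B_x(\xi,1/R))\asymp m\,R^{-2(\delta-\delta_\xi)}\qquad(R\ge R_1).$$
It follows that $\|\nu_x\|\asymp m$. This proves the proposition for $s\le1/R_1$, and the range $1/R_1\le s\le1$ follows by monotonicity. ∎

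### 3.3. Non-concentration and doubling

**Corollary 3.3.** *There is $s_0>0$ such that, for all $x\in Y$ and all $a\in\partial X$,*
$$\nu_x\big(\partial X\setminus B_x(a,s_0)\big)\gtrsim\|\nu_x\|.$$

*Proof.* Take $\xi$ as in (1). By Proposition 3.2, there is $s_0\in(0,1/3)$, independent of $x$, such that $\nu_x(B_x(\xi,3s_0))\le\frac12\|\nu_x\|$. Then both $B_x(\xi,s_0)$ and $\partial X\setminus B_x(\xi,3s_0)$ have measure $\gtrsim\|\nu_x\|$. A ball of radius $s_0$ cannot meet both sets. ∎

**Corollary 3.4.** *Let $H$ be a horosphere centred at $a\in\Lambda$.*

**a.** *For all $b\in\Lambda\setminus\{a\}$ and $r>0$,*
$$\mu_H(B_H(b,6r))\lesssim\mu_H(B_H(b,r)).$$

**b.** *For $\xi\in P\setminus\{a\}$, put $\rho_\xi=e^{h_\xi(y_\xi)/2}$. If $\rho_\xi\ge1$ and $0<q\le1$, then*
$$\mu_H(B_H(\xi,q\rho_\xi))\lesssim q^{2(\delta-\delta_\xi)}\,\mu_H(B_H(\xi,\rho_\xi/2)).$$

*Proof.* **a.** Apply (4) with $\rho=s_0r$; the corresponding point $x$ is in $Y$. The ball $B_H(b,r)$ contains $\partial X\setminus B_x(a,s_0)$, so Corollary 3.3 gives
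$$\mu_H(B_H(b,r))\gtrsim\rho^\delta\|\nu_x\|.\tag{5}$$
On the other hand, (4) gives $\mu_H(B_H(b,6r))\le(1+6/s_0)^{2\delta}\rho^\delta\|\nu_x\|$.

**b.** Apply (4) with $b=\xi$ and $\rho=\rho_\xi$. The point $x\in Y$ is at distance $\log\rho$ from $y_\xi$ in the direction of $a$. Thus $h_\xi(x)=\log\rho\ge0$, and Proposition 3.2 applies. By (4), $B_H(\xi,q\rho)\subset B_x(\xi,q)$. Also $B_x(\xi,1/3)\subset B_H(\xi,\rho/2)$, because $d_x(a,\cdot)\ge2/3$ on the first ball. Therefore
$$
\begin{aligned}
\mu_H(B_H(\xi,q\rho))&\le4^\delta\rho^\delta\,\nu_x(B_x(\xi,q))\\
&\lesssim q^{2(\delta-\delta_\xi)}\rho^\delta\,\nu_x(B_x(\xi,1/3))
\le q^{2(\delta-\delta_\xi)}\mu_H(B_H(\xi,\rho/2)).\qquad∎
\end{aligned}
$$

## 4. Horospherical averages

### 4.1. Definitions

Let $u\in\mathcal E$, and use the same letter for a lift to $T^1X$. Let $H$ be the horosphere centred at $u^-$ through $\pi(u)$. The map $v\mapsto v^+$ identifies the strong unstable horosphere of $u$ with $\partial X\setminus\{u^-\}$. The vector corresponding to $\eta$ is based at $y_\eta$, and the ball $B^+(u,r)$ corresponds to $B_H(u^+,r)$.

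The average $M_{r,u}$ is the image in $T^1M$ of the normalised restriction of $\mu_H$ to this ball. It is defined whenever the ball has positive measure, and it is carried by $\Omega$. We work with closed balls; the result for open balls follows by taking increasing unions.

### 4.2. Non-divergence of horospherical averages

Put $\delta_*=\max_{\xi\in P}\delta_\xi$. By Proposition 3.2, $\delta_*<\delta$.

**Theorem 4.1.** *Let $M$ be geometrically finite and satisfy $(*)$. Let $C\subset T^1M$ be compact, and choose the horoballs to avoid $C$ as in §2.1. There is a constant $A$ such that*
$$M_{r,u}(K_N)\ge1-A\,e^{-(\delta-\delta_*)N}$$
*for all $N\ge0$, all $u\in C\cap\mathcal E$, and all $r$ for which the average is defined.*

The statement in the introduction follows by taking $K=K_N$ with $N$ large.

*Proof.* Put $a=u^-$ and $B=B_H(u^+,r)$.

The $d_x$-diameter of $\Lambda$ is a positive, continuous, $\Gamma$-invariant function of $x$. So there is $L\ge1$, depending on $C$ but not on $u$, such that some $b\in\Lambda$ satisfies $d_{\pi(u)}(a,b)\ge1/L$. By (2),
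$$d_H(u^+,b)\le L.$$
Put $q=e^{-N/2}$. We may assume $q\le1/(4L)$, since bounded values of $N$ are covered by enlarging $A$.

**First step: the part of $B$ deep in the cusps.** Let $\xi\in P\setminus\{a\}$ and $\eta\ne a$. At the point $x=y_\eta\in H$, the first identity of (2) reads
$$d_x(a,\xi)^{-2}=e^{\beta_\xi(x,y_\xi)}=\rho_\xi^2\,e^{-h_\xi(y_\eta)}.$$
Since $d_x(a,\eta)=1$, Lemma 2.1 gives
$$
\max\big(1,d_H(\eta,\xi)\big)\le\rho_\xi\,e^{-h_\xi(y_\eta)/2}\le1+d_H(\eta,\xi).\tag{6}
$$

Let $E$ be the set of $\eta\in B$ such that $h_\xi(y_\eta)>N$ for some $\xi\in P$, and let $I$ be the set of points $\xi$ that occur in this way. Then
$$1-M_{r,u}(K_N)=\mu_H(E)/\mu_H(B),$$
and we may assume $I\ne\emptyset$. Note that $a\notin I$: if $a$ is parabolic, $h_a$ is constant on $H$ and negative at $\pi(u)$.

If $h_\xi(y_\eta)>N$, the left inequality of (6) gives $1\le q\rho_\xi$ and $d_H(\eta,\xi)\le q\rho_\xi$. In particular,
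$$E\subset\bigcup_{\xi\in I}B_H(\xi,q\rho_\xi).$$

**Second step: larger balls are disjoint and stay near $B$.** Let $\xi\in I$. By the first step, $d_H(u^+,\xi)\le r+q\rho_\xi$. Since $h_\xi(\pi(u))\le0$, the right inequality of (6) at $\eta=u^+$ gives
$$\rho_\xi\le1+r+q\rho_\xi\le r+2q\rho_\xi\le r+\rho_\xi/2 .$$
Hence $4L\le1/q\le\rho_\xi\le2r$. It follows that $d_H(u^+,b)\le r/2$ and $d_H(u^+,\xi)\le3r/2$, so
$$B_H(b,r/2)\subset B,\qquad B_H(\xi,\rho_\xi/2)\subset B_H(b,3r).$$
For $\eta\in B_H(\xi,\rho_\xi/2)$, the right side of (6) is at most $1+\rho_\xi/2\le\rho_\xi$. Thus $y_\eta$ lies in the horoball at $\xi$. The horoballs are disjoint, and therefore so are the balls $B_H(\xi,\rho_\xi/2)$ for $\xi\in I$.

**Last step: summation.** Apply Corollary 3.4b, then the second step, then Corollary 3.4a:
$$
\begin{aligned}
\mu_H(E)&\le\sum_{\xi\in I}\mu_H(B_H(\xi,q\rho_\xi))
\lesssim q^{2(\delta-\delta_*)}\sum_{\xi\in I}\mu_H(B_H(\xi,\rho_\xi/2))\\
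&\le q^{2(\delta-\delta_*)}\mu_H(B_H(b,3r))
\lesssim q^{2(\delta-\delta_*)}\mu_H(B_H(b,r/2))
\le e^{-(\delta-\delta_*)N}\mu_H(B).\qquad∎
\end{aligned}
$$

### 4.3. The Shadow Lemma as a consequence

The proof of non-divergence is complete. We add a derivation of the other result of [Sc], Théorème 3.4, for any density as in §3.1.

For $\xi\in\Lambda$ and $t\ge0$, let $\xi(t)$ be the point of $[o\xi)$ at distance $t$ from $o$. Let $V(o,\xi,t)$ be the set of boundary points whose projection to the complete geodesic extending $[o\xi)$ lies on $[\xi(t)\,\xi)$.

**Corollary 4.2.** *Let $\xi\in\Lambda$ and $t\ge0$.*

**a.** *If $\xi(t)$ is outside the horoballs, then $\nu_o(V(o,\xi,t))\asymp e^{-\delta t}$.*

**b.** *If $\xi(t)$ is in the horoball at $\zeta\in P$, then $\nu_o(V(o,\xi,t))\asymp e^{-\delta t+(2\delta_\zeta-\delta)\,d(\xi(t),\Gamma o)}$.*

*Proof.* Put $x=\xi(t)$ and $V=V(o,\xi,t)$. By convexity of Busemann functions, $V=\{\eta:\angle_x(\xi,\eta)\le\pi/2\}$. Comparison with the hyperbolic plane gives $d_x(\xi,\eta)\ge\sin\frac12\angle_x(\xi,\eta)$ for all $\eta$, and $\cosh t\le e^{\beta_\eta(o,x)}\le e^t$ for $\eta\in V$. Hence
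$$V\supset B_x(\xi,1/2),\qquad \nu_o(V)\asymp e^{-\delta t}\nu_x(V).$$

Recall that a geodesic passes within bounded distance of a point $z$ when the $d_z$-distance between its endpoints is bounded below. Choose $a\in\Lambda$ with $d_o(a,\xi)$ at least half the $d_o$-diameter of $\Lambda$. Then $o$ is at bounded distance from $(a\xi)$. By convexity, $x$ is at bounded distance from some $x'\in(a\xi)\subset Y$. So $d_x\asymp d_{x'}$ and $\nu_x\asymp\nu_{x'}$.

Let $H$ be the horosphere centred at $a$ through $x'$. For a constant $c\in(0,1)$ we have $V\supset B_{x'}(\xi,c)\supset B_H(\xi,c)$. By (4), a bounded number of applications of Corollary 3.4a, and (5) with $\rho=1$,
$$\nu_x(V)\gtrsim\mu_H(B_H(\xi,c))\gtrsim\mu_H(B_H(\xi,1/s_0))\gtrsim\|\nu_{x'}\|.$$
Thus $\nu_o(V)\asymp e^{-\delta t}\|\nu_{x'}\|$.

In case **a**, $x'$ is at bounded distance from $\Gamma o$, so $\|\nu_{x'}\|\asymp1$.

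In case **b**, Proposition 3.2, with $\Delta$ enlarged if necessary, gives $\|\nu_{x'}\|\asymp e^{(2\delta_\zeta-\delta)h_\zeta(x)}$. It remains to check that $h_\zeta(x)=d(x,\Gamma o)+O(1)$. The inequality $\le$ holds because the heights are $1$-Lipschitz and uniformly bounded above on $\Gamma o$. Conversely, some $b\in\{a,\xi\}$ satisfies $d_{x'}(\zeta,b)\ge1/2$, so $x$ is at bounded distance from $(b\zeta)$. It is therefore within $h_\zeta(x)+O(1)$ of the point $(b\zeta)\cap S_\zeta$. This point projects into the compact set $\pi(K_0)$, so it is at bounded distance from $\Gamma o$. ∎
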